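# Dynkin's correspondence for Kac–Moody superalgebras beyond positive π-systems and symmetrizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habib, Kus and Pilakkat determined the real roots of the subalgebra generated by a positive π-system in a symmetrizable Kac–Moody superalgebra. We remove both positivity and symmetrizability. For symmetrizable superalgebras, and for all those without isotropic roots, we also remove the π-system hypothesis. This gives a bijection between all closed subroot systems and all root generated subalgebras. We show that this bijection fails for both non-symmetrizable affine families. Finally, we answer a question of Habib, Kus and Pilakkat on graded embeddings.

## 1. Introduction

Throughout, $\mathfrak g$ is a quasisimple regular Kac–Moody superalgebra over $\mathbb C$, as in [S, HKP]. **It is not assumed to be symmetrizable.** Write $\mathfrak h,\Delta,\Pi,W$ for its Cartan subalgebra, roots, simple roots and Weyl group.

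A *base* is a set obtained from $\Pi$ by even and odd reflections. A root $\alpha$ is *real* if $\alpha$ or $\alpha/2$ lies in a base, and *imaginary* otherwise. For real $\alpha$ write $\mathfrak g_\alpha=\mathbb Cx_\alpha$ and $h_\alpha=[x_\alpha,x_{-\alpha}]\ne0$. Call $\alpha$ *isotropic* if $\alpha(h_\alpha)=0$, and *anisotropic* otherwise.

Let $\alpha,\beta$ be real. If $\alpha$ is anisotropic, then $s_\alpha\beta=\beta-\beta(\alpha^\vee)\alpha$ as usual. If $\alpha$ is isotropic, put
$$s_\alpha\beta=\begin{cases}-\beta&\text{if }\beta=\pm\alpha,\\ \beta+\alpha&\text{if }\beta+\alpha\text{ is a real root},\\ \beta&\text{otherwise.}\end{cases}$$
A set $\Psi\subseteq\Delta^{\rm re}$ is a *subroot system* if $s_\alpha\beta\in\Psi$ for all $\alpha,\beta\in\Psi$. It is *closed* if $(\Psi+\Psi)\cap\Delta^{\rm re}\subseteq\Psi$. For $S\subseteq\Delta^{\rm re}$ we use the following notation.

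* $\mathfrak g(S)$ is the subalgebra generated by the $x_{\pm\alpha}$, $\alpha\in S$. Such subalgebras are called *root generated*.
* $R(S)$ is the set of real roots $\beta$ with $x_\beta\in\mathfrak g(S)$.
* $\langle S\rangle$ is the smallest closed subroot system containing $S$.
* $S_\infty$ is the smallest subroot system containing $(S\cup2S)\cap\Delta^{\rm re}$.

A *π-system* is a set $\Sigma\subseteq\Delta^{\rm re}$ with $\alpha-\beta\notin\Delta$ for all $\alpha,\beta\in\Sigma$. It is *positive* if $\Sigma\subseteq\Delta^+$. The definition in [HKP] also requires that no element of $\Sigma$ be a non-negative rational combination of the others. We do not impose this *cone condition*.

### Previous results

Dynkin [D] established the correspondence between positive π-systems, closed subroot systems and regular semisimple subalgebras in finite type. Roy and Venkatesh [RV] treated affine Lie algebras. Habib, Kus and Venkatesh [HKV] treated all symmetrizable Kac–Moody algebras.

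For superalgebras, the best result I know is due to Habib, Kus and Pilakkat [HKP, Theorems 1 and 2]. They prove $R(\Sigma)=\Sigma_\infty$ when $\mathfrak g$ is symmetrizable and $\Sigma$ is a positive π-system satisfying the cone condition. They deduce a correspondence for the subroot systems and subalgebras arising from such $\Sigma$. Their examples show that not all closed subroot systems or root generated subalgebras arise this way. The later papers [RRV, DA] concern symmetrizable Lie algebras.

### New results

For $X\subseteq\Delta$, let $X_{<\beta}$ be the set of positive roots in $X$ of height less than $\operatorname{ht}\beta$. For a closed subroot system $\Psi$ put
$$\Gamma(\Psi)=\{\beta\in\Psi\cap\Delta^+:\beta\notin\langle\Psi_{<\beta}\rangle\}.$$
Induction on height gives $\Psi=\langle\Gamma(\Psi)\rangle$.

**Theorem A.** *Let $\mathfrak g$ be arbitrary.*

1. *Every π-system $\Sigma$, positive or not, satisfies $R(\Sigma)=\Sigma_\infty$.*
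2. *A closed subroot system $\Psi$ equals $\Sigma_\infty$ for a positive π-system $\Sigma$ if and only if $\Gamma(\Psi)$ contains no pair $\alpha,\alpha+\mu$ with $\alpha$ isotropic and $\mu$ a positive imaginary root. In that case $\Sigma=\Gamma(\Psi)$.*

*Thus $\Sigma\mapsto\Sigma_\infty\mapsto\mathfrak g(\Sigma)$ are bijections between positive π-systems, these closed subroot systems, and the subalgebras generated by positive π-systems.*

**Theorem B.** *Suppose that $\mathfrak g$ is symmetrizable or has no isotropic roots. Then*
$$R(S)=\langle S\rangle\qquad\text{for every }S\subseteq\Delta^{\rm re}.$$
*Hence $\Psi\mapsto\mathfrak g(\Psi)$ is a bijection from all closed subroot systems to all root generated subalgebras. Both statements fail for $\mathfrak q(n)^{(2)}$ and for $S(2|1;b)$.*

In particular, the three-way correspondence of [HKV] holds for every indecomposable Kac–Moody algebra, symmetrizable or not. Theorem B leaves exactly one family undecided, namely $Q^\pm(m,n,t)$. Theorem A does cover that family.

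A *graded embedding* is an injective homomorphism $f:\mathfrak g(B)\to\mathfrak g$ from a contragredient superalgebra that sends each pair of Chevalley generators into $\mathfrak g_{\pm\beta_j}$, with $\beta_j$ real. The next theorem answers the question in [HKP, Remark in §4.4].

**Theorem C.** *Let $\mathfrak g$ be symmetrizable and $f$ a graded embedding. Then $f([\mathfrak g(B),\mathfrak g(B)])=\mathfrak g(\Sigma')$ for a unique positive π-system $\Sigma'$, and $\Sigma'$ satisfies the cone condition.*

Section 3 adapts the induction of [HKP], with height replaced by bracket length. The family $Q^\pm(m,n,t)$ needs a different argument, based on hyperbolic geometry, which is given in Section 4.

## 2. Preliminaries

### 2.1. General facts

We use the following facts from [S, §4]; see also [HKP, §2].

* An isotropic root $\alpha$ is odd, and its only multiples in $\Delta$ are $\pm\alpha$. Thus $[x_\alpha,x_\alpha]=0$ and $(\operatorname{ad}x_\alpha)^2=0$.
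* If $\alpha$ is anisotropic, then $x_{\pm\alpha}$ generate $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$, acting locally finitely on $\mathfrak g$. The multiples of $\alpha$ in $\Delta$ are real and lie among $\pm\alpha,\pm2\alpha,\pm\alpha/2$. The reflection $s_\alpha$ lifts to an automorphism $\tau_\alpha$ that preserves every subalgebra containing $x_{\pm\alpha}$.
* $W$ permutes the bases. Two bases give the same sign to all but finitely many roots. A root is imaginary if and only if it has the same sign in all bases.
* The Chevalley automorphism exchanges $\mathfrak g_\mu$ and $\mathfrak g_{-\mu}$.

In particular, an element of $W$ changes the sign of only finitely many roots, and of no imaginary root.

We also use the standard odd reflection formulas, which follow from the Jacobi identity. Let $e,f$ be root vectors of isotropic weights $\pm\alpha$. Let $e',f'$ have weights $\pm\mu$, and suppose $[e,f']=[e',f]=0$. With $h=[e,f]$ and $h'=[e',f']$,
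$$[f,[e,e']]=\mu(h)e',\qquad [[e,e'],[f,f']]=\pm\big(\mu(h)h'+\alpha(h')h\big).\tag{1}$$

Parts (b) and (c) below are variants of root string results of Morita and Billig–Pianzola; compare [HKP, §3].

**Lemma 1.** *Let $\alpha$ be anisotropic and $\beta$ real.*

*(a) If $n=\beta(\alpha^\vee)\ge0$, then $(\operatorname{ad}x_{-\alpha})^nx_\beta$ spans $\mathfrak g_{s_\alpha\beta}$. Whenever $\alpha+\beta\in\Delta$, we have $[x_\alpha,x_\beta]\neq0$.*

*(b) If $\beta-\alpha$ is an imaginary root, then $\beta(\alpha^\vee)>0$.*

*(c) Suppose that $\beta$ is anisotropic and not proportional to $\alpha$, that $\beta(\alpha^\vee)<0$, and that $\alpha+\beta$ is a real root. Then $\alpha+\beta$ is $s_\alpha\beta$ or $s_\beta\alpha$.*

*Proof.* (a) Decompose $\bigoplus_j\mathfrak g_{\beta+j\alpha}$ into finite-dimensional irreducible modules over $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$. This gives the first claim. It also shows that $\operatorname{ad}x_\alpha:\mathfrak g_\beta\to\mathfrak g_{\alpha+\beta}$ is injective or surjective, which gives the second.

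(b) Otherwise $\beta$ lies on the segment from $\mu=\beta-\alpha$ to $s_\alpha\mu$. Then $\beta$ has the same sign in all bases, which is impossible.

(c) Put $b=\beta(\alpha^\vee)$ and $a=\alpha(\beta^\vee)$. Suppose that neither integer is $-1$. Then $b\le-2$.

If $a\ge0$, then $t=s_\alpha s_\beta$ acts on $\mathbb R\alpha+\mathbb R\beta$ with determinant $1$ and trace $ab-2\le-2$. So $-t$ has positive eigenvalues, and it does not fix $\beta$. The roots $(-t)^k\beta$ are therefore distinct. Their heights have the form $C\lambda^k+C'\lambda^{-k}$ with $\lambda>0$, or $C+C'k$, so they eventually have constant sign. Thus $t$ changes the sign of infinitely many roots, a contradiction.

If $a\le-2$, choose a base containing $\alpha+\beta$ or its half. Let $\phi$ be the linear form equal to $0$ on this simple root and to $1$ on the others. Then $\phi(\alpha)=-\phi(\beta)\ne0$, and by symmetry we may assume $\phi(\alpha)>0$. In this base a root $p\alpha+q\beta$ is positive if $p>q$ and negative if $p<q$. If $p>q\ge0$, then $s_\beta$ replaces $q$ by $q'=|a|p-q>p$. Next, $s_\alpha$ replaces $p$ by $|b|q'-p>q'$. Starting from $\alpha$, we obtain infinitely many roots whose sign is changed by $s_\beta$, a contradiction. ∎

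### 2.2. The classification

By the classification [H, S, vdL], $\mathfrak g$ has one of four types. See also [GHS, GK] for the descriptions of roots and bases.

**(An)** There are no isotropic roots.

**(Sy)** $\mathfrak g$ is symmetrizable, has an isotropic root, and is finite-dimensional or affine. The invariant form identifies $\mathbb Ch_\alpha$ with $\mathbb C\alpha$.

In the finite case all roots are real, and we put $\delta=0$. In the affine case the imaginary roots form $\mathbb Z\delta\setminus\{0\}$, and $(\delta,\Delta)=0$. Modulo its centre, $[\mathfrak g,\mathfrak g]$ is then a loop algebra $\bigoplus_j\dot{\mathfrak g}_{j\bmod r}\otimes t^j$, where $t$ has weight $\delta$ and $r\in\{1,2,4\}$. If $r=4$, isotropic roots occur only for even $j$.

**(Cy)** $\mathfrak g$ is $\mathfrak q(n)^{(2)}$ with $n\ge3$, or $S(2|1;b)$, for which we put $n=3$. These algebras are not symmetrizable. The roots and bases are those of $A_{n-1}^{(1)}$. Every base has a cyclic diagram, and a simple reflection adds the reflected root once to each neighbour. Thus the real roots are the $\epsilon_i-\epsilon_j+k\delta$ with $i\ne j$, and the imaginary roots form $\mathbb Z\delta\setminus\{0\}$.

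If $\theta,\nu,\theta+\nu$ are real, then the group $S_n\ltimes\mathbb Z^n$, which permutes the bases, moves $\theta,\nu$ to adjacent simple roots. So $\theta,\nu$ lie in a common base, and
$$[x_\theta,x_\nu]\ne0,\qquad s_\nu\theta=\theta+\nu.\tag{2}$$

**(Q)** $\mathfrak g$ belongs to the family $Q^\pm(m,n,t)$ of [H, §3]. Here $\dim\mathfrak h=3$ and the simple roots $\alpha_1,\alpha_2,\alpha_3$ are isotropic. For $\{i,j,k\}=\{1,2,3\}$ the root $\beta_i=\alpha_j+\alpha_k$ is even and real, and the reflections $s_i=s_{\beta_i}$ generate $W$. Every base is $W$-conjugate to $\Pi$ or to one of the bases $\{-\alpha_i,\beta_j,\beta_k\}$. For $j\ne i$,
$$\alpha_j(\beta_i^\vee)=1,\qquad\beta_j(\beta_i^\vee)=-m_i,$$
where $m_1,m_2,m_3$ are positive integers, not all equal to $1$.

In types (Sy) and (Cy), $\equiv$ denotes congruence modulo $\mathbb Z\delta$.

**Lemma 2.** *In type (Sy), if $\gamma_1\equiv\gamma_2\equiv\gamma_3$ are isotropic, then $[x_{\gamma_1},[x_{-\gamma_2},x_{\gamma_3}]]=0$.*

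*Proof.* The weight $\gamma_1+\gamma_3$ is even, has norm zero and is not in $\mathbb Z\delta$, so it is not a root. The bracket is therefore antisymmetric in $\gamma_1,\gamma_3$. Since $(\gamma_i,\gamma_j)=0$, it vanishes whenever two of the $\gamma_i$ coincide. This settles the finite case.

In the affine case, multiplication by $t^{\pm r}$ commutes with brackets in the loop algebra. So vanishing depends only on the $\gamma_i$ modulo $r\mathbb Z\delta$. The three roots occupy at most two such classes, so we may make two of them coincide. ∎

### 2.3. A Lorentzian form in type (Q)

Although $\mathfrak g$ has no invariant form, $V=\mathbb R\Delta$ has a $W$-invariant one:
$$(\beta_i,\beta_i)=2/m_i,\qquad(\beta_i,\beta_j)=-1\quad(i\neq j).$$
Its determinant $8/(m_1m_2m_3)-2-2\sum_i1/m_i$ is negative, so its signature is $(2,1)$. Write $v^2=(v,v)$ and call this the norm of $v$. Use the form to identify $\mathfrak h$ with $V\otimes\mathbb C$. Put $N=\frac12(1+\sum_i1/m_i)$.

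**Lemma 3.** *In type (Q) the following hold.*

*(a) Odd real roots are isotropic and have norm $N$. An even real root $\gamma$ satisfies $0<\gamma^2<2N$ and $h_\gamma\in\mathbb C\gamma$. Imaginary roots have norm at most $0$.*

*(b) Let $a$ be an odd real root. Then $h_a$ is a multiple of a null vector of $V$, and $\mu(h_a)\ne0$ for every root $\mu\ne\pm a$. Moreover, $a^\perp$ contains no non-zero null vector of $\mathbb Z\Delta$.*

*Proof.* (a) Real roots are conjugate to $\pm\alpha_i$ or $\beta_i$, and $2\alpha_i=\beta_j+\beta_k-\beta_i$. This gives the first two claims.

Let $\mu=\sum c_i\alpha_i$ be a positive imaginary root of least height in its $W$-orbit. Then $(\mu,\beta_i)\le0$ for all $i$. Positivity in the base $\{-\alpha_i,\beta_j,\beta_k\}$ gives $c_j+c_k-c_i\ge0$. Since $2\mu=\sum_i(c_j+c_k-c_i)\beta_i$, we get $\mu^2\le0$.

(b) We may take $a=\alpha_1$. The element $w=s_2s_1s_3$ sends $a$ to $-a$. On $a^\perp$ it has determinant $1$ and integer trace
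$$m_1m_2m_3+m_1m_2+m_1m_3+m_2m_3-2>2.$$
Its eigenvalues there are conjugate real quadratic irrationals. Its two eigenlines are therefore the null lines of $a^\perp$, and they are exchanged by Galois conjugation. In particular, neither is rational.

A lift of $w$ exchanges $\mathfrak g_{\pm a}$, so $h_a$ spans one of these eigenlines over $\mathbb C$. A rational vector orthogonal to one eigenline is orthogonal to both, and so is proportional to $a$. ∎

### 2.4. The easy inclusions

**Lemma 4.** *For every $\mathfrak g$ and $S$, the set $R(S)$ is a closed subroot system. Hence $S_\infty\subseteq\langle S\rangle\subseteq R(S)$ and $\mathfrak g(S)=\mathfrak g(\langle S\rangle)$.*

*Proof.* The Chevalley automorphism gives $R(S)=-R(S)$. By Lemma 1(a), it remains to show that $[x_\alpha,x_\beta]\ne0$ when $\alpha,\beta$ are isotropic and $\gamma=\alpha+\beta$ is real. In type (Cy) this is (2).

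In the other types, suppose $[x_\alpha,x_\beta]=0$. The root $\gamma$ is even, hence anisotropic. Applying $\operatorname{ad}x_{-\gamma}$ and using Lemma 1(a), we find that $h_\alpha$ and $h_\beta$ are proportional. In type (Sy) this forces $\beta=\pm\alpha$. In type (Q) it gives $\beta(h_\alpha)=0$, so again $\beta=\pm\alpha$ by Lemma 3(b). This contradicts $\gamma\in\Delta$. ∎

## 3. Proof of Theorem A(1) outside type (Q)

Let $\Sigma$ be a π-system, with $\mathfrak g$ of any type for now. A *monomial of length $k$* is a bracket $[x_{\gamma_1},[x_{\gamma_2},\dots,x_{\gamma_k}]\dots]$ with all $\gamma_i\in\Sigma$. Let $\mathfrak s_k$ be their span. Let $\mathfrak s_{-k}$ be its image under the Chevalley automorphism, and put $\mathfrak s_0=\sum_{\alpha\in\Sigma}\mathbb Ch_\alpha$.

For distinct $\alpha,\gamma\in\Sigma$ we have $[x_\alpha,x_{-\gamma}]=0$. The Jacobi identity then gives
$$[\mathfrak s_i,\mathfrak s_j]\subseteq\mathfrak s_{i+j},\qquad\mathfrak g(\Sigma)=\sum_{j\in\mathbb Z}\mathfrak s_j.\tag{3}$$
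The sum need not be direct.

Suppose $R(\Sigma)\ne\Sigma_\infty$. Choose a real root $\beta\notin\Sigma_\infty$ with $x_\beta\in\mathfrak s_k$ and $k>0$ minimal. Then $k\ge2$, and every real weight of $\mathfrak s_j$ with $|j|<k$ lies in $\Sigma_\infty$.

**Lemma 5.** *Let $\alpha\in\Sigma$, and let $y\in\mathfrak s_{k-1}$ have weight $\gamma=\beta-\alpha$. If $[x_\alpha,y]\ne0$, then $\alpha$ is isotropic and $\gamma$ is imaginary.*

*Proof.* Clearly $\gamma\ne0$. Suppose that $\alpha$ is anisotropic.

First, $\beta$ is not proportional to $\alpha$. Indeed, those of $\pm\alpha,\pm2\alpha$ that are roots lie in $\Sigma_\infty$. If $\beta=\pm\alpha/2$, then necessarily $\gamma=-\alpha/2=-\beta$, which lies in $\Sigma_\infty$ by minimality.

Next let $n=\beta(\alpha^\vee)$, and suppose $n>0$. For $0\le i\le n$, the vector $(\operatorname{ad}x_{-\alpha})^ix_\beta\in\mathfrak s_{k-i}$ is non-zero and has non-zero weight. Hence $n<k$ and $s_\alpha\beta\in\Sigma_\infty$, a contradiction.

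So $n\le0$. By Lemma 1(b), $\gamma$ is real, and thus $\gamma\in\Sigma_\infty$. If $\gamma$ is isotropic, then $\beta=s_\gamma\alpha$. Otherwise Lemma 1(c) applies, because $\gamma(\alpha^\vee)<0$. Either way $\beta\in\Sigma_\infty$, a contradiction.

Therefore $\alpha$ is isotropic. If $\gamma$ were real, we would have $\beta=s_\alpha\gamma\in\Sigma_\infty$. ∎

Lemma 5 proves Theorem A(1) whenever $\Sigma$ has no isotropic root or $\mathfrak g(\Sigma)$ has no imaginary root. This covers type (An) and the finite-dimensional case.

Now let $\mathfrak g$ be affine of type (Sy), or of type (Cy). Lemma 5 gives $k\ge3$. After rescaling,
$$x_\beta=[x_\alpha,[x_{\alpha'},z]],$$
where $\alpha,\alpha'\in\Sigma$, the root $\alpha$ is isotropic, and $z$ is a monomial of length $k-2$ and weight $\nu\equiv-\alpha'$. Thus $\nu$ is real and lies in $\Sigma_\infty$, and $\beta\equiv\alpha$.

*Case 1: $\alpha'\not\equiv\pm\alpha$.* Since $\alpha+\nu\not\equiv0$, Lemma 5 gives $[x_{\alpha'},[x_\alpha,z]]=0$. Hence $[x_\alpha,x_{\alpha'}]\ne0$. So $\theta=\alpha+\alpha'$ is a real root in $\Sigma_\infty$, with $x_{\pm\theta}\in\mathfrak s_{\pm2}$.

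The root $\beta=\theta+\nu$ is neither $s_\theta\nu$ nor $s_\nu\theta$. By (2) we are in type (Sy), and $\theta,\nu$ are anisotropic. They are not proportional, since $(\beta,\beta)=0$. By Lemma 1(c), $a=\theta(\nu^\vee)$ and $b=\nu(\theta^\vee)$ are non-negative. If $(\theta,\nu)\ne0$, then
$$(\beta,\beta)=2(\theta,\nu)(1+1/a+1/b)\ne0.$$
So $(\theta,\nu)=0$ and $\beta(\theta^\vee)=2$. By Lemma 1(a), $x_{s_\theta\beta}\in\mathfrak s_{k-4}$. Since $|k-4|<k$, we get $s_\theta\beta\in\Sigma_\infty$, a contradiction.

*Case 2: $\alpha'\equiv\alpha$.* Since $\alpha-\alpha'\notin\Delta$, we have $\alpha'=\alpha$. Then $x_\beta=0$, a contradiction.

*Case 3: $\alpha'\equiv-\alpha$.* In type (Sy), Lemma 2 gives $x_\beta=0$.

In type (Cy), the set $\Delta\cup\{0\}$ is invariant under translation by $\delta$. For any other $\gamma\in\Sigma$ we have $\gamma+\alpha\equiv\gamma-\alpha'$ and $\gamma+\alpha'\equiv\gamma-\alpha$. So $x_\gamma$ commutes with $x_\alpha$ and $x_{\alpha'}$, and the monomial $x_\beta$ involves only these two generators.

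As $\beta\equiv\alpha$, the letter $x_\alpha$ occurs once more than $x_{\alpha'}$. No two occurrences of $x_\alpha$ are adjacent. Hence the letters alternate, and the monomial ends in $[x_\alpha,[x_{\alpha'},x_\alpha]]=0$. This is a contradiction. ∎

## 4. Proof of Theorem A(1) in type (Q)

We may assume that $\Sigma$ is finite. By Lemma 5, we may also assume that $\Sigma$ contains an odd root and that $\mathfrak g(\Sigma)$ has an imaginary root.

### Step 1. The π-system is positive at a vector of negative norm

For distinct $\gamma,\gamma'\in\Sigma$ we claim that
$$(\gamma,\gamma')\le0,\quad\text{with strict inequality if one of them is odd.}\tag{4}$$
If both are even, this follows from Lemma 1(a). Let $\gamma'$ be odd. The case $\gamma=-\gamma'$ is clear. Otherwise $\gamma+\gamma'$ is a root, by (1) and Lemma 3(b). By Lemma 3(a), its norm is less than $\gamma^2+N$. This proves (4).

The Gram matrix of $\Sigma$ is thus indecomposable, with non-positive off-diagonal entries. By the Perron–Frobenius theorem, its least eigenvalue $\lambda$ has a positive eigenvector $(r_\gamma)$.

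If $\lambda\ge0$, the form is positive semidefinite on $\mathbb R\Sigma$. An imaginary root of $\mathfrak g(\Sigma)$ is then null and orthogonal to $\Sigma$, contrary to Lemma 3(b). So $\lambda<0$. The vector $p_0=-\sum r_\gamma\gamma$ satisfies $p_0^2<0$ and $(\gamma,p_0)>0$ for all $\gamma\in\Sigma$.

Let $H$ be the component of $\{v\in V:v^2<0\}$ containing $p_0$. It is $W$-invariant. We regard roots as functions on $H$ through the form, and use three elementary facts:

* $H+\overline H\subseteq H$.
* If $v^2<0$ and $(v,\xi)<0$ for some $\xi\in\overline H$, then $v\in H$.
* An imaginary root vanishes nowhere on $H$, because its norm is at most $0$.

For each odd real root $a$, choose a null vector $\xi_a\in\overline H$ spanning $\mathbb Ch_a$.

### Step 2. Frames and mutations

A *frame* is a finite family $(e_i,f_i)$ of non-zero root vectors of weights $\pm\mu_i$ such that:

* it generates $\mathfrak g(\Sigma)$;
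* $[e_i,f_j]=0$ for $i\ne j$;
* the $\mu_i$, called its *weights*, are simultaneously positive at some point of $H$.

The weights may be imaginary. An imaginary weight is positive on all of $H$. As in (3), every root of $\mathfrak g(\Sigma)$ lies in $\pm\sum_i\mathbb Z_{\ge0}\mu_i$. By Step 1, $\Sigma$ gives a frame $F_0$.

Suppose that $\mu_i$ is real. Then no other weight is proportional to it. We define the *mutation* at $\mu_i$ as follows. If $\mu_i$ is even, apply $\tau_{\mu_i}$. If $\mu_i=a$ is odd, exchange $e_i$ and $f_i$, and replace every other pair by $([e_i,e_j],[f_i,f_j])$.

In the odd case the new weights are $-a$ and the $\mu_j+a$. By (1) and Lemma 3(b), the new vectors are non-zero, and mutating again at $-a$ restores the old ones up to scalars. The commutation relations persist by the Jacobi identity and $(\operatorname{ad}e_i)^2=(\operatorname{ad}f_i)^2=0$. So mutation preserves the first two properties of a frame.

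Formula (1) also describes the Cartan elements. If $[e_j,f_j]$ is a non-zero multiple of $v$, then after odd mutation at $a$ it is a non-zero multiple of
$$v+\frac{(a,v)}{(\mu_j,\xi_a)}\,\xi_a.\tag{5}$$

### Step 3. Odd mutations

**Lemma 6.** *Let $F_0,F_1,\dots,F_l$ be frames, where $F_j$ is the mutation of $F_{j-1}$ at an odd real weight $a_j$, and $a_{j+1}\ne-a_j$. Then $l\le3$, and all real weights of these frames lie in $\Sigma_\infty$.*

*Proof.* For $\gamma\in\Sigma$ write $\gamma_j=\gamma+a_1+\dots+a_j$, and put $\xi_j=\xi_{a_j}$.

*First mutation.* The weights of $F_1$ are $-a_1$ and the $\gamma_1$ with $\gamma\ne a_1$. A real $\gamma_1$ equals $s_{a_1}\gamma$, so it lies in $\Sigma_\infty$.

*Second mutation.* We have $a_2=c+a_1$ with $c\in\Sigma$ even. From $a_2^2=N$ we get $a_1(c^\vee)=-1$. The weights of $F_2$ are $-a_2$, $c$, and the $\gamma_2$ with $\gamma\ne a_1,c$. We claim that for these $\gamma$,
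$$\gamma_1\text{ imaginary}\ \Longrightarrow\ \gamma_2\text{ imaginary}.\tag{6}$$

Assume that $\gamma_1$ is imaginary. If $\gamma$ is odd, the parallelogram law and (4) give
$$\gamma_2^2=2\gamma_1^2+2N-(\gamma-c)^2<N.$$
Since $\gamma_2$ is odd, it is imaginary.

If $\gamma$ is even, we follow its Cartan element. Put $p=-(a_1,\gamma)$ and $q=(\gamma,\xi_1)=(\gamma_1,\xi_1)$. Then $p>0$ by (4). Also $q>0$ and $(\gamma_1,\xi_2)>0$, by Lemma 3(b) and the positivity of $\gamma_1$ on $H$. Starting from $-\gamma$, formula (5) gives successively
$$v_1=-\gamma+\frac pq\,\xi_1,\qquad v_2=v_1+\frac{(a_2,v_1)}{(\gamma_1,\xi_2)}\,\xi_2.$$
Here $v_1^2=\gamma^2-2p=\gamma_1^2-N<0$ and $(v_1,\xi_1)=-q<0$. So $v_1\in H$.

Since $\gamma_1(c^\vee)\le-1$, the vector $\gamma_1+c$ lies on the segment from $\gamma_1$ to $s_c\gamma_1$. It is therefore non-negative on $\overline H$, and
$$(a_2,v_1)=-(c,\gamma)+\frac pq\,(\gamma_1+c,\xi_1)\ge0.$$
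Hence $v_2\in H$. If the even root $\gamma_2$ were real, then $v_2$ would be proportional to $\gamma_2$ and so would have positive norm. This proves (6).

Consequently, if $\gamma_2$ is real, then so is $\gamma_1$, and $\gamma_2=s_{a_2}\gamma_1\in\Sigma_\infty$.

*Third mutation.* We have $a_3=b_2$ with $b\in\Sigma\setminus\{a_1\}$ odd. By (6), the even root $b_1$ is real. The weights of $F_3$ are
$$-a_3,\qquad b_1,\qquad c+a_3,\qquad\gamma_3\quad(\gamma\ne a_1,b,c).$$
The first two lie in $\Sigma_\infty$. We show that the others are imaginary, which also rules out a fourth mutation.

Suppose that $c+a_3$ is real. Then $a_3(c^\vee)=-1$, so $\eta=a_3-a_1=a_1+b+c$ is orthogonal to $c$. Both $a_3=\eta+a_1$ and $b=\eta-a_2$ have norm $N$. This gives
$$\eta^2=-2(\eta,a_1),\qquad\eta^2=2(\eta,a_2)=2(\eta,a_1).$$
So $\eta$ is null and orthogonal to $a_1$. By Lemma 3(b), $\eta=0$. This contradicts $(\eta,p_0)>0$.

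Now let $\gamma\ne a_1,b,c$, and suppose that $\gamma_1$ is real. Then $u+a_1$ is real for each $u\in\{b,c,\gamma\}$. For even $u$ this gives $(u,a_1)=-u^2/2$. For odd $u$ it gives $-N<(u,a_1)<0$. In both cases $(u,a_1)^2<Nu^2$.

The projections of $b,c,\gamma$ to $a_1^\perp$ therefore have positive norm. By (4), their pairwise products are negative. This is impossible in a plane of signature $(1,1)$: two of the three lie in the same component of $\{v^2>0\}$, and so have positive product.

Thus $\gamma_1$ is imaginary, and so is $\gamma_2$ by (6). Finally,
$$\gamma_3^2=2\gamma_2^2+2N-(\gamma-b)^2<N-\gamma^2.$$
If $\gamma$ is odd, then $\gamma_3^2<0$. If $\gamma$ is even, then $\gamma_3$ is odd of norm less than $N$. In both cases $\gamma_3$ is imaginary. ∎

### Step 4. Walking to a wall

Let $\beta\in R(\Sigma)$. Since $\beta^2>0$, the wall $\beta^\perp$ meets $H$. Real roots are lattice vectors of bounded norm, and the form is positive definite on $p^\perp$ for $p\in H$. So the walls of real roots are locally finite in $H$.

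Choose a generic segment in $H$ that starts near $p_0$ and crosses $\beta^\perp$. It crosses finitely many walls, one at a time. Move along it, starting with the frame $F_0$, and mutate whenever a weight of the current frame vanishes. Such a weight is real. Mutation negates it and changes the other weights by multiples of it. So just after the crossing all weights are again positive, and we again have a frame.

We claim that every frame encountered is, up to scalars, of the form $\tau(F_l)$. Here $F_l$ is as in Lemma 6, and $\tau$ is a product of automorphisms $\tau_\mu$ with $\mu\in\Sigma_\infty$ even.

Indeed, by Lemma 6 the real weights of such a frame lie in $\Sigma_\infty$. An even mutation therefore just adds a permitted factor to $\tau$. An odd mutation gives $\tau(F')$, where $F'$ is an odd mutation of $F_l$. This $F'$ is a frame because $W$ preserves $H$. It either extends the sequence or equals $F_{l-1}$ up to scalars. This proves the claim.

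When we reach $\beta^\perp$, we have $\beta\in\pm\sum\mathbb Z_{\ge0}\mu_i$, and all $\mu_i$ are non-negative at that point. So some $\mu_i$ vanishes there. By genericity, $\beta=\pm\mu_i\in\Sigma_\infty$. This completes the proof of Theorem A(1). ∎

## 5. Closed subroot systems

### Proof of Theorem A(2)

The set $\Gamma=\Gamma(\Psi)$ plays the role of the canonical generators of a reflection subgroup, due to Deodhar and Dyer.

Let $\alpha,\beta\in\Gamma$, and suppose that $\mu=\beta-\alpha$ is a positive root. Then $\alpha\in\Psi_{<\beta}$. If $\mu$ were real, it too would lie in $\Psi_{<\beta}$, contrary to $\beta\in\Gamma$. So $\mu$ is imaginary.

Suppose that $\alpha$ is anisotropic. Lemma 1(b) gives $\operatorname{ht}s_\alpha\beta<\operatorname{ht}\beta$. Also $s_\alpha\beta+\alpha=s_\alpha\mu$ is positive, so $\operatorname{ht}s_\alpha\beta>-\operatorname{ht}\beta$. Hence one of $\pm s_\alpha\beta$ lies in $\Psi_{<\beta}$, again contrary to $\beta\in\Gamma$.

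The condition in A(2) therefore says exactly that $\Gamma$ is a π-system. If it holds, then $\Psi=\langle\Gamma\rangle=\Gamma_\infty$, by A(1) and Lemma 4.

Conversely, let $\Psi=\Sigma_\infty$ with $\Sigma$ a positive π-system. If $\beta\in\Psi\setminus\Sigma$ is positive, then by (3) the vector $x_\beta$ is proportional to a monomial in generators of smaller height. So
$$\beta\in R(\Sigma_{<\beta})=\langle\Sigma_{<\beta}\rangle.$$
This shows that $\Gamma\subseteq\Sigma$, and that $\langle\Psi_{<\beta}\rangle=\langle\Sigma_{<\beta}\rangle$ for every positive $\beta$.

If $\beta\in\Sigma\setminus\Gamma$, then $\beta\in R(\Sigma_{<\beta})$. So $x_\beta$ is proportional to a monomial in other generators, and hence commutes with $x_{-\beta}$. This contradicts $h_\beta\ne0$. Thus $\Sigma=\Gamma$. ∎

### Proof of Theorem B

By Lemma 4, each of the two assertions is equivalent to the statement that $R(\Psi)=\Psi$ for every closed subroot system $\Psi$. In type (An) this follows from Theorem A, since the condition in A(2) is vacuous.

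**Type (Sy).** Put $\mathfrak m=\bigoplus_{\alpha\in\Psi}\mathfrak g_\alpha$. We show that
$$\mathfrak g(\Psi)=\mathfrak m+[\mathfrak m,\mathfrak m].\tag{7}$$
Closedness then gives $R(\Psi)=\Psi$.

It suffices to show that every non-zero $v=[x_\gamma,[x_\alpha,x_\beta]]$ with $\alpha,\beta,\gamma\in\Psi$ lies in the right side of (7). This is clear if $\alpha+\beta$ is real. Otherwise $\alpha+\beta\equiv0$. Then $\alpha+\beta+\gamma$ is real, and we show that it lies in $\Psi$.

Suppose $\gamma\not\equiv\pm\alpha$. By the Jacobi identity, $\gamma+\alpha$ or $\gamma+\beta$ is a root, necessarily real. Applying closedness twice gives the claim.

Otherwise we may assume $\gamma\equiv\alpha\equiv-\beta$. By Lemma 2 these roots are anisotropic. The set $Z=\{j\in\mathbb Z:\alpha+j\delta\in\Psi\}$ contains $0$. It is closed under $(i,j)\mapsto2i-j$, because
$$-s_{\alpha+i\delta}(\alpha+j\delta)=\alpha+(2i-j)\delta.$$
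Such a subset of $\mathbb Z$ is a subgroup. Write $\gamma=\alpha+i\delta$ and $-\beta=\alpha+j\delta$ with $i,j\in Z$. Then $\alpha+\beta+\gamma=\alpha+(i-j)\delta\in\Psi$. This proves (7).

**Failure for $\mathfrak q(n)^{(2)}$.** Modulo its centre, the derived algebra is the space $\mathfrak{sl}_n\otimes\mathbb C[t^{\pm1}]$, where $X\otimes t^j$ has the parity of $j$ [S]. The bracket is the usual one whenever one exponent is even. Let $a=\epsilon_1-\epsilon_2$ and
$$\Psi=\{\pm(a+j\delta):j\equiv0,1,4,7\pmod 8\}.$$
No sum of two elements of $\Psi$ is real. Up to sign, the even reflections act by $j\mapsto2i-j$ with $4\mid i$, which preserves the allowed residues. So $\Psi$ is a closed subroot system. However,
$$[[E_{12}\otimes t^4,E_{21}],E_{12}\otimes t]=2E_{12}\otimes t^5.$$
Thus $a+5\delta\in R(\Psi)\setminus\Psi$.

**Failure for $S(2|1;b)$.** Each base consists of two isotropic roots $\alpha,\alpha'$ and one even root, with sum $\delta$. As $W$ fixes $\delta$, the root $\delta$ vanishes on all anisotropic coroots. By (1), $h_{\alpha+\alpha'}$ is a combination of $h_\alpha,h_{\alpha'}$ with non-zero coefficients.

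So $\delta(h_\alpha)=0$ would force all row sums of the Cartan matrix to vanish. Its rows could then be scaled to $(0,1,-1)$, $(1,0,-1)$, $(-1,-1,2)$, giving a symmetric matrix. This is impossible. Hence $\delta(h_\alpha)\ne0$ for every isotropic $\alpha$.

Fix such an $\alpha$ and put $\beta=\alpha+\delta$. The set $\Psi=\pm\{\beta-\delta,\beta,\beta+\delta\}$ consists of isotropic roots with no real sums, so it is a closed subroot system.

Suppose $R(\Psi)=\Psi$. Then $M=\mathfrak g_{\beta-\delta}\oplus\mathfrak g_\beta\oplus\mathfrak g_{\beta+\delta}$ is stable under the even elements $[x_{-\alpha},x_\beta]$ and $[x_\alpha,x_{-\beta}]$. Their commutator $h$ has trace zero on $M$. But by (1) this trace is
$$3\beta(h)=\pm3\,\delta(h_\alpha)\,\delta(h_\beta)\ne0,$$
a contradiction. ∎

## 6. Proof of Theorem C

Put $\Sigma=\{\beta_j\}$ and $\mathfrak s=\mathfrak g(\Sigma)=f([\mathfrak g(B),\mathfrak g(B)])$. Uniqueness follows from Theorem A.

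In type (An), take $\Sigma'=\Gamma(\langle\Sigma\rangle)$. The cone condition holds because $\gamma(\alpha^\vee)\le0$ for distinct $\alpha,\gamma\in\Sigma'$.

Now assume type (Sy). The simple coroots of $\mathfrak g(B)$ are linearly independent and $f$ is injective. So the $h_{\beta_j}$, and hence the $\beta_j$, are linearly independent. The weight grading of $\mathfrak s$ therefore agrees with the root grading coming from $\mathfrak g(B)$. By the definition of $\mathfrak g(B)$,
$$\text{every non-zero }\mathfrak h\text{-stable ideal of }\mathfrak s\text{ meets }\mathfrak h\text{ non-trivially.}\tag{8}$$

Call $T\subseteq\Delta^{\rm re}$ *good* if it is linearly independent, $\mathfrak g(T)=\mathfrak s$, and $[x_\alpha,x_{-\gamma}]=0$ for distinct $\alpha,\gamma\in T$. Both $\Sigma$ and $-\Sigma$ are good. As in (3), if $T$ is good then all weights of $\mathfrak s$ lie in $\pm\mathbb Z_{\ge0}T$.

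We next reflect a good set $T$ at $\alpha\in T$. If $\alpha$ is anisotropic, then $s_\alpha T$ is good, by applying $\tau_\alpha$. If $\alpha$ is isotropic, replace $\alpha$ by $-\alpha$, and replace each other $\gamma\in T$ by
$$\gamma'=\begin{cases}\gamma+\alpha&\text{if }(\gamma,\alpha)\ne0,\\ \gamma&\text{if }(\gamma,\alpha)=0.\end{cases}$$
By (1), these are roots whose root vectors, with their opposites, generate $\mathfrak s$. They are linearly independent. They are real, since in the first case $(\gamma',\alpha)\ne0$.

We check the commutation relations. A difference of two distinct $\gamma'$ has coefficients of both signs with respect to $T$, so it is not a weight of $\mathfrak s$. It remains to show that $[x_\alpha,x_{\gamma'}]=0$; the opposite relation then follows from the Chevalley automorphism.

If $(\gamma,\alpha)\ne0$, this follows from $(\operatorname{ad}x_\alpha)^2=0$. If $(\gamma,\alpha)=0$, then $[x_\alpha,x_\gamma]$ commutes with all $x_{-\eta}$, $\eta\in T$. The ideal it generates has weights in $\alpha+\gamma+\mathbb Z_{\ge0}T$, so it is zero by (8). Thus the reflected set is good.

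By linear independence, there is a linear form $\phi_0$ on $\mathbb R\Delta$ that is positive on $\Sigma$. In the affine case we may take $\phi_0(\delta)\ne0$. Replacing $(\Sigma,\phi_0)$ by $(-\Sigma,-\phi_0)$ if necessary, we may then assume $\phi_0(\delta)>0$. Let $\phi_1$ be a linear form positive on $\Pi$, and choose both forms generically.

There are finitely many roots modulo $\mathbb Z\delta$, and in the affine case $\phi(\delta)>0$ along the segment from $\phi_0$ to $\phi_1$. So this segment crosses finitely many root hyperplanes, one at a time. Move along it, reflecting the current good set whenever one of its roots vanishes. As in Section 4, the set is again positive after each crossing. We end with a good set $\Sigma'\subseteq\Delta^+$.

In a symmetrizable $\mathfrak g$, real roots $\alpha,\gamma$ with $\alpha+\gamma\in\Delta$ satisfy $[x_\alpha,x_\gamma]\ne0$ [HKP, Corollary in §2.6, part (1)]. So every good set is a π-system. Finally, $\Sigma'$ satisfies the cone condition because it is linearly independent. ∎
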